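\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\begin{document}

\title{Generating Kronecker Modules by Bristles: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bristle is an indecomposable module of length $2$. For the $n$-Kronecker
quiver with $n\ge 3$, Ringel found $n+2$ bristles which generate all
preinjective modules, as well as all sufficiently high Auslander-Reiten
translates of any given module. We derive his theorem from a single exact
sequence. The proof works over every field, gives an explicit bound for the
number of translations, and shows precisely which sets of $n+2$ bristles can
be used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be any field and $n\ge 3$. By a module we mean a finite-dimensional
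representation $M=(M_1,M_2;\alpha_1,\dots,\alpha_n)$ of the $n$-Kronecker
quiver: two $k$-spaces together with linear maps $\alpha_i\colon M_1\to M_2$.
We write $\Lambda$ for the path algebra and $\tau$ for the Auslander-Reiten
translation.

The following terminology is taken from Ringel \cite{R1}. The indecomposable
modules of length $2$ are called {\it bristles}. Up to isomorphism, they are
the modules $B(\lambda)=(k,k;\lambda)$ with $0\neq\lambda\in k^n$, where
proportional vectors, and only these, give isomorphic modules. Let
$\mathcal B$ be the set of their isomorphism classes. A module $N$ is
{\it $\mathcal B$-saturated} if $\Ext^1(B,N)=0$ for every bristle $B$. It is
{\it generated} by a set of modules if some direct sum of copies of these
modules maps onto $N$.

\subsection{}\label{theorem}
Our aim is a short proof of the main theorem of \cite{R1}.
\medskip

{\bf Main Theorem} (Ringel). {\it For $n\ge3$, one can choose a set
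$\mathcal B_0$ of $n+2$ bristles such that the following modules are generated
by $\mathcal B_0$ and $\mathcal B$-saturated:}
\smallskip

{\rm(a)} {\it all preinjective modules;}
\smallskip

{\rm(b)} {\it for every module $M$, all the modules $\tau^tM$ with
$t\ge t(M)$, where $t(M)$ is a number depending on $M$.}
\medskip

We will prove a little more. One may take for $t(M)$ the least integer
$t\ge2$ with
$$
 (n^2-4)^{t-2}>\dim M_2.
$$
Also, $\mathcal B_0$ may be any set of $n+2$ pairwise non-isomorphic bristles
$B(\lambda_1),\dots,B(\lambda_{n+2})$ which satisfies the following condition.
\smallskip

(E) {\it The only linear maps $k^n\to k^n$ having all the $\lambda_j$ as
eigenvectors are the scalar multiplications.}
\smallskip

\noindent
Ringel's set is of this kind. Conversely, (E) is necessary, see \ref{converse}.

The idea is to embed the projective module $P(1)$ diagonally into the direct
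sum of the chosen bristles. The cokernel $C$ has dimension vector $(n+1,2)$,
and generation by $\mathcal B_0$ follows from the vanishing of $\Ext^1(C,-)$.
Thus both properties in the theorem become vanishing statements for $\Ext^1$,
and they can be proved together.

\subsection{}
The proof in \cite{R1} starts by constructing, in the universal cover of the
quiver, bristles which generate two particular modules. It continues with an
induction along the preinjective component, and it reaches (b) by means of
filtrations with elementary factors and a theorem of Baer. I know of no other
proof; the version for matrix pencils in \cite[Section 5]{R2} is deduced from
\cite{R1}. None of these steps is needed here. We rely only on the textbook
facts listed in section \ref{prelim}.

Two of our ingredients are not new. The extension argument in \ref{generate}
is familiar from tilting theory \cite{HR}, and embeddings of projective modules
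into regular ones with regular cokernel were used for wild hereditary algebras
by Lukas \cite{L}. Assertion \ref{vanish} is a quantitative special case of
Kerner's lemma \cite{K1} that $\Hom(\tau^tM,Y)=0$ for regular modules $M,Y$
and large $t$. We prove it in full, using the usual method of shifting the
image of a map. The contribution of this note is the observation that the
diagonal embedding reduces the theorem to these two arguments, see \ref{key}.

Let us add that Kerner \cite{K2} had shown, non-constructively, that some
regular module generates all preinjective modules. I know his result only from
the account in \cite{R1} and have not compared the methods. The module $C$ has
occurred before in geometry, see \ref{geometry}.

\subsection{Outline of the paper.}
Section \ref{prelim} lists the facts which we take for granted, and section
\ref{proof} contains the whole proof. Section \ref{related} provides the
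converse and two remarks; the theorem does not depend on it.

\section{Preliminaries}\label{prelim}

For the material in this section, see \cite[Chapters IV and VIII]{ARS}. We
put $\bdim M=(\dim M_1,\dim M_2)$ and denote $k$-duality by $D$.

\subsection{}\label{simple}
The simple module $S(1)$, with dimension vector $(1,0)$, is injective. It is a
direct summand of $M$ if and only if the maps $\alpha_i$ annihilate a common
non-zero element of $M_1$. The simple module $S(2)$ is projective. A module
$M$ without a direct summand $S(2)$ is generated by the elements of $M_1$. The
projective cover $P(1)$ of $S(1)$ has dimension vector $(1,n)$, and evaluation
at a generator identifies $\Hom(P(1),M)$ with $M_1$.

A bristle $B$ has top $S(1)$ and socle $S(2)$, so a map between bristles is
either zero or invertible. The non-split sequence
$0\to S(2)^{n-1}\to P(1)\to B\to 0$ shows that $\Ext^1(B,S(2))\neq0$.

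\subsection{}\label{preinj}
A module is {\it preinjective} if it is a direct sum of modules $\tau^sI$ with
$I$ injective and $s\ge0$. The indecomposable ones form a sequence
$I_0,I_1,I_2,\dots$ with
$$
 \bdim I_0=(1,0),\qquad \bdim I_1=(n,1),\qquad
 \dim (I_s)_2\ge n\quad\text{for } s\ge2.
$$
Here $I_0=S(1)$, and $I_1$ is the injective envelope of $S(2)$. In particular,
no bristle is preinjective. If $I$ is preinjective and $Y$ has no non-zero
preinjective direct summand, then
$$
 \Hom(I,Y)=0\qquad\text{and}\qquad \Ext^1(Y,I)=0.
$$

\subsection{}\label{translate}
By the Auslander-Reiten formula $\Ext^1(Y,\tau M)\simeq D\underline{\Hom}(M,Y)$,
the vanishing of $\Hom(M,Y)$ implies that of $\Ext^1(Y,\tau M)$.

Since $\Lambda$ is hereditary, $\tau^{-1}=\Ext^1(D\Lambda,-)$ is a right exact
functor, and $\tau^{-t}\tau^tM$ is isomorphic to a direct summand of $M$. If
$U$ is indecomposable and not preinjective, then the same is true of
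$\tau^{-1}U$, and $\bdim\tau^{-1}U=\Phi^{-1}(\bdim U)$. Here
$\Phi(a,b)=((n^2-1)a-nb,\;na-b)$ is the Coxeter transformation. It has trace
$n^2-2$ and determinant $1$, hence
$$
 \Phi+\Phi^{-1}=(n^2-2)\cdot\mathrm{id}.
$$

\section{Proof of the main theorem}\label{proof}

\subsection{}\label{choice}
Fix pairwise non-proportional non-zero row vectors
$\lambda_j=(\lambda_{j1},\dots,\lambda_{jn})$, for $1\le j\le n+2$, which
satisfy (E), and let $\mathcal B_0=\{B(\lambda_1),\dots,B(\lambda_{n+2})\}$.
Such vectors exist over every field. For example, with $e_1,\dots,e_n$ the
standard basis, take
$$
 e_1,\ \dots,\ e_n,\quad e_1+\dots+e_n,\quad e_1+e_2.
$$
Indeed, a diagonal matrix with eigenvector $e_1+\dots+e_n$ is scalar.

Condition (E) forces the $\lambda_j$ to span $k^n$, since otherwise some
non-zero linear map would annihilate all of them.

\subsection{}\label{sequence}
Let $X=\bigoplus_jB(\lambda_j)$. Thus $X_1=X_2=k^{n+2}$, and $\alpha_i$
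multiplies the $j$-th coordinate by $\lambda_{ji}$. Let $P$ be the submodule
generated by $u=(1,\dots,1)\in X_1$. The vectors
$\alpha_1(u),\dots,\alpha_n(u)$ are the columns of the matrix
$(\lambda_{ji})$, which has rank $n$. Therefore $P\simeq P(1)$, and we obtain
an exact sequence
$$
 0\to P\to X\to C\to 0\qquad\text{with}\qquad \bdim C=(n+1,2).
$$

\subsection{}\label{key}
{\it The module $C$ has no non-zero preinjective direct summand.}

\begin{proof}
As $\dim C_2=2<n$, only $I_0$ and $I_1$ have to be excluded.

Let $x=(x_j)_j\in X_1$ be an element with $\alpha_i(x)\in P_2$ for all $i$,
say $\alpha_i(x)=\sum_h f_{hi}\,\alpha_h(u)$. Comparing $j$-th coordinates, we
get
$$
 x_j\lambda_j=\lambda_jF\quad\text{for all } j,\qquad\text{where } F=(f_{hi}).
$$
By (E), the matrix $F$ is scalar. So all the $x_j$ are equal, that is,
$x\in P_1$. According to \ref{simple}, $I_0=S(1)$ is not a direct summand of
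$C$.

Suppose that $C\simeq I_1\oplus B$. Then $\bdim B=(1,1)$, and $B$ is a bristle
because it has no direct summand $S(1)$. The projection $g\colon X\to C\to B$
is non-zero, and each of its components $g_j\colon B(\lambda_j)\to B$ is zero
or invertible. The $B(\lambda_j)$ are pairwise non-isomorphic, so exactly one
$g_j$ is non-zero. But then $g(u)=g_j(1)\neq0$, although $u$ lies in $P$.
\end{proof}

\subsection{}\label{generate}
{\it A $\mathcal B$-saturated module $N$ with $\Ext^1(C,N)=0$ is generated by
$\mathcal B_0$.}

\begin{proof}
Every element of $N_1$ is the image of $u$ under a map $P\to N$, and this map
extends to $X$ since $\Ext^1(C,N)=0$. Hence the sum of the images of the maps
$X\to N$ contains $N_1$. Being $\mathcal B$-saturated, $N$ has no direct
summand $S(2)$, so the only submodule containing $N_1$ is $N$ itself.
\end{proof}

\subsection{}\label{vanish}
{\it Let $Y$ be a module with $\dim Y_2\le2$ which has no non-zero preinjective
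direct summand. If $M$ is any module and $t\ge1$ satisfies
$(n^2-4)^{t-1}>\dim M_2$, then $\Hom(\tau^tM,Y)=0$.}

\begin{proof}
Assume that there is a non-zero map $\tau^tM\to Y$, and let $U$ be an
indecomposable direct summand of its image. As a submodule of $Y$, the module
$U$ is not preinjective. So for all $s\ge0$, the module $\tau^{-s}U$ is
indecomposable and different from $S(1)$, and $b_s=\dim(\tau^{-s}U)_2$ is
positive. In particular, $b_0\le2\le2b_1$. By \ref{translate},
$$
 b_{s+1}=(n^2-2)\,b_s-b_{s-1}\qquad\text{for } s\ge1.
$$
If $b_{s-1}\le2b_s$, this gives $b_{s+1}\ge(n^2-4)\,b_s$, and hence also
$b_s\le 2b_{s+1}$. By induction, $b_t\ge(n^2-4)^{t-1}$.

On the other hand, $U$ is a factor module of $\tau^tM$. Since $\tau^{-1}$ is
right exact, $\tau^{-t}U$ is a factor module of $\tau^{-t}\tau^tM$, thus of
$M$. Therefore $b_t\le\dim M_2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{theorem}.}
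Let $Y$ be either $C$ or an arbitrary bristle. Then $\dim Y_2\le2$, and $Y$
has no non-zero preinjective direct summand, by \ref{key} and \ref{preinj}.
In view of \ref{generate}, we only have to show that $\Ext^1(Y,N)=0$ for the
modules $N$ listed in the theorem.

(a) For $N$ preinjective, this is contained in \ref{preinj}.

(b) Let $N=\tau^tM$, where $t\ge2$ and $(n^2-4)^{t-2}>\dim M_2$. Then
$\Hom(\tau^{t-1}M,Y)=0$ by \ref{vanish}, and the Auslander-Reiten formula
yields $\Ext^1(Y,N)=0$. As $n^2-4\ge5$, the condition on $t$ holds for all
$t\ge t(M)$, with $t(M)$ as defined in \ref{theorem}.
\hfill$\square$

\subsection{}
{\bf Remark.} The proof covers the particular set chosen in \cite[4.2]{R1},
which is given by the vectors
$$
 e_n,\quad e_n+e_1,\quad e_1+e_2,\ \dots,\ e_{n-2}+e_{n-1},\qquad
 e_{n-1},\qquad e_{n-1}+e_n.
$$
The first $n$ of them form a basis, and their alternating sum is
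$\pm e_{n-1}$. A map which is diagonal in this basis and has $e_{n-1}$ as an
eigenvector is therefore scalar. So (E) holds.

\section{Further considerations}\label{related}

\subsection{}\label{converse}
Ringel has shown that $n+1$ bristles never suffice. Reading our argument
backwards, one recovers this fact and sees that (E) cannot be weakened.
\medskip

{\bf Proposition.} {\it Let $B(\lambda_1),\dots,B(\lambda_r)$ be pairwise
non-isomorphic bristles, with $r\le n+2$. They generate all preinjective
modules if and only if $r=n+2$ and {\rm(E)} holds.}

\begin{proof}
One direction has been proved. Assume that these bristles generate all
preinjective modules. Then the $\lambda_j$ span $k^n$: otherwise, a
non-trivial linear combination of the arrows would annihilate every
$B(\lambda_j)$, and hence the faithful module $I_1$. So we can form the
sequence $0\to P\to X\to C\to0$ as in \ref{sequence}, now with
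$\bdim C=(r-1,r-n)$.

Let $N$ be preinjective. By assumption, every element of $N_1$ has the form
$\sum_jg_j(1)$ with maps $g_j\colon B(\lambda_j)\to N$. This means that
$\Hom(X,N)\to\Hom(P,N)$ is surjective. Since $\Ext^1(X,N)=0$, it follows that
$\Ext^1(C,N)=0$. Taking $N=\tau I_s$ and using $\Ext^1(I_s,\tau I_s)\neq0$, we
see that no $I_s$ is a direct summand of $C$.

If $r=n$, then $C\simeq I_0^{n-1}$. If $r=n+1$, then $\bdim C=(n,1)$, so $C$
has a direct summand $I_0$ or is isomorphic to $I_1$. Thus $r=n+2$. Finally,
let $F$ be a matrix with $\lambda_jF=x_j\lambda_j$ for all $j$. The
calculation in \ref{key} shows that $x=(x_j)_j$ satisfies $\alpha_i(x)\in P_2$
for all $i$. As $I_0$ is not a direct summand of $C$, we have $x\in P_1$. So
the $x_j$ coincide, and $F$ is scalar.
\end{proof}

\subsection{}
{\bf Remark.} The module $C$ also explains why the case $n=2$ is different.
There, any four pairwise non-proportional vectors satisfy (E), and $I_0$ and
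$I_1$ are excluded as in \ref{key}. But now $\bdim C=(3,2)$, and $C$ is the
preinjective module $I_2$.

\subsection{}\label{geometry}
{\bf Remark.} The space $DC_2$ consists of the tuples $(a_j)_j$ with
$\sum_ja_j\lambda_j=0$, the space $DC_1$ consists of those with $\sum_ja_j=0$,
and the transpose of $\alpha_i$ sends $(a_j)_j$ to $(\lambda_{ji}a_j)_j$. Thus
$DC$ is the fundamental tensor which Dolgachev and Kapranov \cite{DK} attach
to the arrangement of hyperplanes with equations $\lambda_j$; see also
\cite[Section 4]{D}. No result of these papers has been used above.

\end{document}
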